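\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[letterpaper,margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\newtheorem{example}{Example}

\title{Prices, Types and Copies:\\ When the Weak Core of a Housing Market Can Be Tested}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent An analyst sees who holds each indivisible object before and after exchange, and knows only that individuals of one type rank the objects alike. Salman, Lombardi, Ciardiello and Saulle characterized the data consistent with the weak core through orientations of a mixed graph, and proved the test NP-complete. We show that the data are consistent with the weak core exactly when, at some price vector, each type obeys the weak axiom of revealed preference. The strong axiom, pooled over types, characterizes consistency with the weak core and Pareto efficiency at one profile, which answers a question of theirs. We then classify both tests under every bound on the number of types and on the number of copies of an object. They are polynomial with two types, and whenever both numbers are bounded. In all other cases they are NP-complete: three types suffice, and so do single copies. Hardness persists on the single-crossing domain.
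\end{abstract}

\section{Introduction}

This paper determines when one can test, in polynomial time, whether an observed reallocation of indivisible objects lies in the weak core. Endowments and final assignments are observed. Preferences are not, but individuals are sorted into types, and each type has a single ranking.

The problem is due to Salman, Lombardi, Ciardiello and Saulle (2025), henceforth SLCS. Their central result says that the data pass the test if and only if a certain mixed graph has an orientation with no cycle inside a type and no alternating cycle. They also prove that the test is NP-complete. Their reduction lets the number of types, the number of copies of an object and the size of a type all grow. An analyst chooses the types, however, and in the market of Shapley and Scarf (1974) every house is unique. So we ask:
\begin{quote}
\emph{How few types, or how few copies, make the weak core easy to test?}
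\end{quote}

\paragraph{A characterization by prices.}
Give each object a price, and treat the price of an individual's endowment as his budget. Theorem \ref{th-price} shows that the weak core can be rationalized if and only if, at some prices, no two members of a type who receive different objects can each afford the other's. Only pairs of individuals have to be checked. The same prices characterize the data that one profile makes both efficient and weak core-stable, a problem SLCS leave open.

\paragraph{Types and copies.}
Theorem \ref{th-main}, our main result, answers the question completely, for the weak core and for the joint test. Two types are easy. Three types are hard. Any fixed number of types is easy if copies are bounded too, while a bound on copies alone does not help, even if the bound is one.

\paragraph{Small types and single-crossing preferences.}
Theorem \ref{th-size} adds the size of a type as a third parameter. With two copies, types of two members already make the test hard. With single copies it is easy for types of up to four members and hard for types of up to seven. This settles every combination of the three bounds but two. Finally, the single-crossing test of SLCS, whose complexity they do not determine, is NP-complete (Corollary \ref{cor-sc}).

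\paragraph{Organization of the paper.}
Sections \ref{s-lit} and \ref{s-frame} review earlier work and the model. Sections \ref{s-price}--\ref{s-sc} state the results, and Section \ref{s-end} lists what is left open. The theorems are proved in the appendices.

\section{Related Literature}\label{s-lit}

\paragraph{Revealed preference in matching markets.}
The use of types comes from Echenique, Lee, Shum and Yenmez (2013). Tai (2022) brings it to housing markets. He gives a polynomial test for the strict core, and a characterization by prices when money can change hands. SLCS is the closest paper, and we keep its model unchanged. We sharpen its Theorems 2 and 3. The polynomial case it identifies for the weak core test, in its Proposition 2, is the one in which the observed moves already order everything that each type receives. Kalyanaraman and Umans (2008) prove hardness of a different rationalization problem, with several observed two-sided matchings.

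\paragraph{Interval completion and ordering problems.}
When no object is received by two types, our test is a directed version of the problem of extending a colored graph to a properly colored interval graph (Lemma \ref{l-int}). Bodlaender and de Fluiter (1996) prove the undirected problem NP-complete for four colors, and polynomial for two colors and for biconnected graphs with three. We borrow their idea of packing paths along a track. Directed arcs let us do so with three colors. Kaplan and Shamir (1999) solve the undirected problem for bounded degree and a fixed number of colors. Our algorithm for bounded copies counts partial solutions by their boundaries, a method that goes back to Saxe (1980). The new ingredient is that market clearing keeps the boundary small although the constraints are directed. Either-or comparisons such as (\ref{eq-w}) below are the clauses of 2-Permutation SAT; see Casares et al.\ (2023).

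\section{The Framework}\label{s-frame}

An \emph{instance} has finite sets $I$ of individuals, $H$ of objects and $T$ of types. Individual $i$ has type $\tau(i)$, \emph{owns} $\omega(i)\in H$ and \emph{receives} $x(i)\in H$. Object $h$ has $q_h\ge1$ copies, so exactly $q_h$ individuals own it and exactly $q_h$ receive it. The input lists the individuals one by one. We write $H_t$ for the set of objects received by members of type $t$. A \emph{profile} $\succ$ gives each type a strict linear order $\succ_t$ on $H$.

The allocation $x$ is in the \emph{weak core} if no nonempty coalition can share out its own endowments so that all its members are strictly better off than under $x$. It is \emph{Pareto efficient} if no allocation makes someone better off and nobody worse off.

\begin{definition}[Rationalizability]
The allocation $x$ is \emph{WC-rationalizable} if some profile puts it in the weak core. It is \emph{jointly rationalizable} if some profile puts it in the weak core and also makes it Pareto efficient.
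\end{definition}

Either notion includes individual rationality, because a single individual is a coalition. The next lemma restates two standard facts (SLCS, Lemmas 2 and 3).

\begin{lemma}\label{l-basic}
Fix a profile. The allocation $x$ is in the weak core if and only if some $p:H\to\mathbb R$ satisfies
\begin{equation}\label{eq-sup}
h\succ_{\tau(i)}x(i)\ \Longrightarrow\ p(h)>p(\omega(i))\qquad\text{for all } i\in I,\ h\in H.
\end{equation}
It is Pareto efficient if and only if the arcs $x(i)\to h$, for $h\succ_{\tau(i)}x(i)$, form no cycle.
\end{lemma}

\begin{proof}
Draw an arc $\omega(i)\to h$ whenever $h\succ_{\tau(i)}x(i)$. A simple cycle, possibly a loop, comes from distinct individuals, and they block. Conversely, every object owned in a blocking coalition has an arc to such an object, so there is a cycle. The absence of cycles is equivalent to (\ref{eq-sup}) for some $p$. For efficiency, use $x(i)$ in place of $\omega(i)$, and take as the coalition those whose object changes.
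\end{proof}

A profile is \emph{normal} if each type $t$ ranks $H_t$ above all other objects. Moving $H\setminus H_t$ to the bottom of $\succ_t$ only deletes arcs from the two graphs, so normal profiles suffice for both tests. At a normal profile, $x$ is efficient exactly when the union of the restrictions of $\succ_t$ to $H_t$ is acyclic.

An instance is \emph{exclusive} if the sets $H_t$ are pairwise disjoint, as they are with single copies. That union is then always acyclic. \emph{On exclusive instances the two tests therefore coincide.}

\section{Rationalizability and prices}\label{s-price}

Fix $p:H\to\mathbb R$. For distinct $h,h'\in H_t$, write $h\,R_t^p\,h'$ if some $i$ of type $t$ has $x(i)=h$ and $p(h')\le p(\omega(i))$. Such an individual took $h$ when he could afford $h'$. We do not require that he can afford $h$ itself, so $p$ need not be a competitive price vector.

\begin{condition}[Weak axiom within types]\label{c-w}
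There is a $p$ such that all $i,j$ of the same type with $x(i)\ne x(j)$ satisfy
\begin{equation}\label{eq-w}
p(x(j))>p(\omega(i))\quad\text{or}\quad p(x(i))>p(\omega(j)).
\end{equation}
\end{condition}

\begin{condition}[Strong axiom across types]\label{c-s}
There is a $p$ such that $\bigcup_{t}R_t^p$ is acyclic.
\end{condition}

\begin{theorem}\label{th-price}
The allocation $x$ is WC-rationalizable if and only if Condition \ref{c-w} holds. It is jointly rationalizable if and only if Condition \ref{c-s} holds. Both tests are in NP and can be run in time $|H|!\cdot|I|^{O(1)}$.
\end{theorem}

\begin{proof}
See Appendix \ref{a-price}.
\end{proof}

\paragraph{Sketch of proof.}
The budget sets are nested. In any revealed preference cycle within a type, the richest individual can afford every object on the cycle, so he and his predecessor violate (\ref{eq-w}). Thus the weak axiom implies the strong one, as it does for a consumer of two goods (Rose, 1958).

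\begin{example}
Example S.3 of SLCS has the following data.
\begin{center}
\begin{tabular}{lccccccc}
\toprule
$i$&1&2&3&4&5&6&7\\ \midrule
$\tau(i)$&$t_1$&$t_1$&$t_2$&$t_2$&$t_3$&$t_3$&$t_3$\\
$\omega(i)$&$h_1$&$h_3$&$h_2$&$h_4$&$h_1$&$h_4$&$h_2$\\
$x(i)$&$h_1$&$h_2$&$h_1$&$h_2$&$h_4$&$h_3$&$h_4$\\ \bottomrule
\end{tabular}
\end{center}
Condition \ref{c-w} holds with $p(h_4)<p(h_1)<p(h_2)<p(h_3)$. At any prices, individual 3 reveals $h_1$ over $h_2$ and individual 6 reveals $h_3$ over $h_4$. If $p(h_1)\le p(h_3)$, individual 2 reverses the first comparison. Otherwise individual 5 reverses the second. So Condition \ref{c-s} fails.
\end{example}

The number of price orderings does not grow with the number of types. The number of orientations in SLCS can reach $2^{|T|\binom{|H|}{2}}$. This is a comparison of worst cases: in their housing data the orientations are typically few.

\section{When the tests are tractable}\label{s-main}

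\subsection{Types and copies}

\begin{theorem}\label{th-main}
Fix $k,\bar q\in\{1,2,\dots\}\cup\{\infty\}$, and consider instances with at most $k$ types and at most $\bar q$ copies of each object. WC-rationalizability and joint rationalizability are decidable in polynomial time if $k\le2$, or if $k$ and $\bar q$ are both finite. In every other case both are NP-complete, even on exclusive instances.
\end{theorem}

\begin{proof}
Appendix \ref{a-alg} gives the algorithms. Appendix \ref{a-three} proves hardness for $k=3$ and $\bar q=\infty$. Hardness for $k=\infty$ and $\bar q=1$ is part ii) of Theorem \ref{th-size}. Every remaining case contains one of these two.
\end{proof}

\paragraph{Sketch of proof.}
Let each type list the objects it receives, from best to worst. A type may go on to its next object only when every owner of its current one has been served. With two types, one is always waiting for the other, and a greedy rule is correct after the first move. With bounded types and copies, only boundedly many objects lie on the border between served and unserved individuals, so the process has polynomially many states. With three types and many copies, two chains of trades can advance together but three cannot, and this encodes bin packing.

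\subsection{Small types}

\begin{theorem}\label{th-size}
Let the number of types be unrestricted. Both tests are
\begin{itemize}
\item[i)] polynomial with single copies and at most four members per type;
\item[ii)] NP-complete with single copies and at most seven members per type;
\item[iii)] NP-complete with two copies of each object and at most two members per type.
\end{itemize}
\end{theorem}

\begin{proof}
See Appendix \ref{a-size}.
\end{proof}

Let $s$ bound the size of a type. If $s=1$, every instance passes both tests. If $k$ and $s$ are finite, instances have bounded size. The two theorems therefore give the following classification.
\begin{center}
\begin{tabular}{lll}
\toprule
Types&Copies and type size&Both tests\\ \midrule
$k\le2$&any&polynomial\\
$3\le k<\infty$&$\bar q<\infty$ or $s<\infty$&polynomial\\
&$\bar q=s=\infty$&NP-complete\\
$k=\infty$&$s=1$, or $\bar q=1$ and $s\le4$&polynomial\\
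&$s\ge7$, or $\bar q\ge2$ and $s\ge2$&NP-complete\\
&$\bar q=1$ and $s\in\{5,6\}$&open\\ \bottomrule
\end{tabular}
\end{center}

\section{Single-crossing preferences}\label{s-sc}

Suppose that the input also orders the types, and orders the objects by quality. A profile is \emph{single-crossing} if, for each pair of objects, the types that prefer the one of higher quality form a top segment of the type order. SLCS show that one can decide in polynomial time whether such a profile puts $x$ in the weak core, provided $|H|$ is fixed. That proviso cannot be dropped unless $\mathrm P=\mathrm{NP}$.

\begin{corollary}\label{cor-sc}
Single-crossing WC-rationalizability is NP-complete with three types. It is also NP-complete with single copies.
\end{corollary}

\begin{proof}
A profile is a certificate, by Lemma \ref{l-basic}. Take an exclusive instance. Order the types $t_1,t_2,\dots$ from the top, and order the objects by quality so that $H_{t_1}$ comes first, then $H_{t_2}$, and so on. By Theorem \ref{th-main} it suffices to turn any normal rationalizing profile into a single-crossing one.

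Let $t_j$ rank the blocks $H_{t_j},H_{t_{j-1}},\dots,H_{t_1}$ first, in that order, with each block ordered as its own type ordered it. The other objects follow in order of quality. The new profile is normal and unchanged on each $H_t$, so it still rationalizes $x$. Let $h$ have higher quality than $h'\in H_{t_b}$. All $t_j$ with $j<b$ prefer $h$, and all $t_j$ with $j\ge b$ agree with one another on the pair. So the profile is single-crossing.
\end{proof}

\section{Conclusion}\label{s-end}

The empirical content of the weak core is the weak axiom at unknown prices, and adding efficiency turns it into a pooled strong axiom. Finding the prices is easy with two types. Beyond that, bounding the types alone or the copies alone leaves the problem hard, and bounding both makes it polynomial.

We have not resolved the case of single copies with types of at most five or six members. The degree of our polynomial grows with $k$ and $\bar q$, and we do not know whether it must. We also make no claim that the factor $|H|!$ is optimal.

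\appendix

\section{Proof of Theorem \ref{th-price}}\label{a-price}

$(\Rightarrow)$ Let a normal profile put $x$ in the weak core, and take $p$ as in (\ref{eq-sup}). Then $h\,R_t^p\,h'$ implies $h\succ_t h'$. So $R_t^p$ is asymmetric, which is (\ref{eq-w}). If $x$ is also efficient, the union of the orders on the sets $H_t$ is acyclic, and it contains $\bigcup_tR_t^p$.

$(\Leftarrow)$ Let $p$ satisfy (\ref{eq-w}). Suppose that $R_t^p$ has a cycle $h_1,\dots,h_m$, with indices modulo $m$. Choose $i_l$ of type $t$ with $x(i_l)=h_l$ and $p(h_{l+1})\le p(\omega(i_l))$. If $l$ maximizes $p(\omega(i_l))$, then
\[
p(h_{l-1})\le p(\omega(i_{l-2}))\le p(\omega(i_l))\quad\text{and}\quad p(h_l)\le p(\omega(i_{l-1})).
\]
So $i_{l-1}$ and $i_l$ violate (\ref{eq-w}). Hence each $R_t^p$ is acyclic and extends to a linear order on $H_t$. Complete these orders to a normal profile. If $h\succ_t x(i)$ with $t=\tau(i)$, then $h\in H_t$ and $x(i)\,R_t^p\,h$ fails, so $p(h)>p(\omega(i))$. By Lemma \ref{l-basic}, $x$ is in the weak core.

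Under Condition \ref{c-s}, extend $\bigcup_tR_t^p$ to one linear order on $H$ and use its restriction on every $H_t$. The same argument applies, and $x$ is now efficient as well.

Breaking ties in $p$ can only shrink the relations $R_t^p$. It is therefore enough to try the $|H|!$ strict orderings, each of which can be checked in polynomial time.\qed

\section{The polynomial cases of Theorem \ref{th-main}}\label{a-alg}

\subsection{Schedules}

Let $V=\{(t,h):h\in H_t\}$, and let $W\subseteq V$. Individual $i$ is \emph{served} at $W$ if $(\tau(i),x(i))\in W$. An object is \emph{cleared} if all its owners are served. A pair $(t,h)\in W$ is \emph{pending} if $h$ is not cleared.

A \emph{schedule} is a list of distinct pairs in which a pair of type $t$ is appended only when no listed pair of type $t$ is pending. Each type thus has at most one pending pair at any time. A schedule is \emph{complete} if it lists all of $V$. It is \emph{coherent} if the union of the orders in which the types list their objects is acyclic.

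\begin{lemma}\label{l-sched}
The allocation $x$ is WC-rationalizable if and only if there is a complete schedule, and jointly rationalizable if and only if there is a complete coherent one.
\end{lemma}

\begin{proof}
It suffices to show that a normal profile puts $x$ in the weak core exactly when some complete schedule lists each $H_t$ from best to worst.

Given such a schedule, let $c(h)$ be the step at which $h$ becomes cleared. If $h\succ_{\tau(i)}x(i)$, then $h$ is cleared before the step that serves $i$. So $c(h)<c(\omega(i))$, and $p=-c$ satisfies (\ref{eq-sup}).

Conversely, let $p$ satisfy (\ref{eq-sup}), and append pairs in each type's order of preference for as long as possible. Suppose this stops early. Each unfinished type $t$ then has a pending pair $(t,h_t)$. Choose such a $t$ with $p(h_t)$ largest. Some owner $i$ of $h_t$ is unserved, so $t'=\tau(i)$ is unfinished and $h_{t'}\succ_{t'}x(i)$. This gives $p(h_{t'})>p(h_t)$, a contradiction.
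\end{proof}

The \emph{trade graph} has vertex set $H$ and an edge joining $\omega(i)$ to $x(i)$ for each $i$. A complete schedule restricts to each connected component, and complete schedules of the components can be concatenated. Both operations preserve coherence. We may therefore assume that the trade graph is connected.

An object is \emph{split} at $W$ if, among the individuals who own or receive it, some are served and some are not. By connectedness, only $W=\varnothing$ and $W=V$ have no split object.

\begin{lemma}\label{l-split}
If $W$ has $r$ pending pairs, at most $r(1+\max_hq_h)$ objects are split.
\end{lemma}

\begin{proof}
Let $d(h)$ be the number of served owners of $h$ minus the number of served recipients. Then $\sum_hd(h)=0$. If $h$ is in no pending pair, either none of its recipients is served or all $q_h$ of its owners are. In both cases $d(h)\ge0$, with strict inequality if $h$ is split. There are at most $r$ other objects, and each has $d(h)\ge-q_h$. The bound follows.
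\end{proof}

\subsection{Bounded types and copies}

The set $W$ of pairs in a schedule has at most $k(\bar q+1)$ split objects. If it has any, it is determined by them and by the status, served or not, of the at most $2\bar q$ individuals at each. Indeed, the individuals at an unsplit object share their status, and the trade graph is connected. So at most
\[
2+\bigl(1+4^{\bar q}|H|\bigr)^{k(\bar q+1)}
\]
sets $W$ arise. Whether a pair may be appended depends only on $W$. A breadth-first search from $\varnothing$ therefore decides in polynomial time whether $V$ can be reached.

For coherence, associate with a schedule a digraph $\Gamma$ on $H\cup T$. It has an arc $h\to t$ for each listed pair $(t,h)$, and an arc $g\to h$ whenever some type has listed $g$ before $h$. The schedule is coherent exactly when $\Gamma$ is acyclic. Let $B$ consist of $T$ and the objects with both listed and unlisted pairs. Those objects are split, so $|B|\le k(\bar q+2)$. Along with $W$, the search stores the reachability relation of $\Gamma$ on $B$. This multiplies the number of states by a constant.

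The stored relation is enough to continue the search. Before $(t,h)$ is appended, $h$ is in $B$ or is isolated, so reachability is known on $B\cup\{h\}$. The step adds $h\to t$, and adds $g\to h$ for every earlier arc $g\to t$. It creates a cycle exactly when $h$ already reached $t$. If it does not, its only effect is that $h$, and every object that reached $h$ or $t$, now reach $h$, $t$ and everything that $h$ reached. The new set $B$ lies within $B\cup\{h\}$, so the stored relation can be updated.

\subsection{Two types}

By Lemma \ref{l-split}, a nonempty incomplete schedule has a pending pair. If it has two, it cannot be continued. So suppose that it has exactly one, $(t,h)$, and let $t'$ be the other type. Call an unlisted pair $(t',g)$ \emph{free} if $g$ is cleared once it is appended, and \emph{releasing} if $h$ is. The next pair in any completion is free or releasing. At most one pair is releasing, since it must serve every unserved owner of $h$.

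The algorithm tries each pair of $V$ as the first. It then repeatedly appends a free pair if there is one, and otherwise the releasing pair. It abandons the attempt if neither exists.

We show that each step preserves the existence of a completion. If no pair is free, the step is forced. If $(t',g)$ is free, take a completion and move $(t',g)$ to the front of its remaining part. That pair is never pending, and no object is cleared later relative to the other pairs. So the result is still a schedule. The algorithm is therefore correct, and it takes at most $|V|^2$ steps.

For the joint test, call the objects of $H_t\cap H_{t'}$ \emph{shared}. Two linear orders have a common extension exactly when they agree on their common elements. So a complete schedule is coherent exactly when both types list the shared objects in the same order. Run the same algorithm, but allow only steps after which one type's list of shared objects is an initial segment of the other's.

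Only the exchange argument needs to be revisited. Let $(t',g)$ be allowed and free, and take a coherent completion. If $g$ is not shared, or is the next shared object that $t'$ lists in this completion, the move above preserves coherence. Otherwise let $g'\ne g$ be that next shared object. Type $t$ has so far listed no more shared objects than $t'$, for otherwise its list would force $g=g'$. Hence $(t,g')$ and $(t,g)$ are both still to come, in that order. Move $(t',g)$ to the front, and move $(t,g)$ to just before $(t,g')$. Type $t$ has no pending pair at that point, and $g$ is already cleared, so this is a schedule. In both lists of shared objects, $g$ has moved to just before $g'$. The schedule is thus coherent.\qed

\section{Hardness with three types}\label{a-three}

Let $G$ be a strongly connected loopless digraph with at least two vertices, each of which has a color. We turn it into an instance whose objects are the vertices and whose types are the colors. For each arc, choose a directed cycle through it. For each arc $u\to v$ of each chosen cycle, create an individual who owns $u$, receives $v$, and has the color of $v$ as his type. Every object has as many owners as recipients. The instance is exclusive and has polynomial size.

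\begin{lemma}\label{l-int}
This instance is WC-rationalizable if and only if there are closed intervals $J(v)=[\ell(v),r(v)]$ such that distinct vertices of one color have disjoint intervals, and $\ell(v)\le r(u)$ for every arc $u\to v$.
\end{lemma}

\begin{proof}
Pairs in $V$ correspond to vertices, and $u$ is cleared once all its out-neighbors are listed. Given a complete schedule, let $\ell(u)$ be the position of $u$. Let $r(u)$ be the largest position among $u$ and its out-neighbors. If $u$ precedes $u'$ and has the same color, then $r(u)<\ell(u')$, as required. Conversely, given intervals, list the vertices by increasing $\ell$. If $u$ precedes $u'$ and has the same color, each out-neighbor $v$ of $u$ has $\ell(v)\le r(u)<\ell(u')$. So $u$ is cleared before $u'$ is listed.
\end{proof}

\paragraph{Two requirements.}
Arcs in both directions between $u$ and $v$ say that their intervals \emph{meet}. We can also require that $u$ \emph{precede} $v$, meaning $r(u)<\ell(v)$. To do so, add new vertices $u'$ and $v'$, colored like $u$ and $v$, and arcs $v\to v'\to u'\to u$. These force $r(u)<\ell(u')\le r(v')<\ell(v)$. Conversely, if $r(u)<\ell(v)$, we can give $u'$ and $v'$ the single points $r(u)+\varepsilon$ and $\ell(v)-\varepsilon$, with a different small $\varepsilon>0$ for each requirement.

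\paragraph{The construction.}
\textsc{Bin Packing} asks whether items of positive integer sizes $a_1,\dots,a_n$ fit into $m$ bins of capacity $B$. It is NP-complete with all numbers written in unary (Garey and Johnson, 1979). Put
\[
K=15n,\qquad C=KB+3n,\qquad L=(2m-1)C.
\]
Define a height $\eta$ on $\{0,\dots,L\}$ that starts at $0$, rises by one for $C$ steps, falls by one for $C$ steps, and so on. It has $m$ rising legs, one for each bin.

The colors are the residues modulo 3. The \emph{track} is a sequence of vertices $g_0,\dots,g_L$, where $g_j$ has color $\eta(j)$. Item $i$ has a sequence $f_{i,0},\dots,f_{i,Ka_i}$, where $f_{i,e}$ has color $e$. In each sequence we require that every vertex meet the next one and precede the one after that. We also require that $g_0$ precede $f_{i,0}$, and that $f_{i,Ka_i}$ precede $g_L$. The digraph is strongly connected: each sequence can be traversed both ways, and the last two requirements give paths from each item to the track and back.

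\paragraph{From a packing to intervals.}
Let $J(g_j)=[2j,2j+2]$. Consider a bin whose leg starts at $j_0$. Give its first item the offset $j_0+1$, and if item $i$ has offset $o$, give the next the offset $o+Ka_i+3$. For an item $i$ with offset $o$, put
\[
J(f_{i,e})=[2(o+e)+1,\ 2(o+e)+3].
\]
Intervals of different items are disjoint. On the track, $f_{i,e}$ meets only $g_{o+e}$ and $g_{o+e+1}$. Both indices lie between $j_0+1$ and $j_0+C-1$, because the bin is not overfull. Since $o-j_0\equiv1\pmod 3$, their colors are $e+1$ and $e+2$, which differ from $e$. The meeting and precedence requirements hold by inspection.

\paragraph{From intervals to a packing.}
Along any one sequence we have $r_j<\ell_{j+2}\le r_{j+1}<\ell_{j+3}$, and so on. Each vertex therefore precedes all those at least two places later. Call an index \emph{active} at a point if its interval contains that point.

Fix item $i$ and let $U_i=[r(f_{i,0}),\ell(f_{i,Ka_i})]$. At each point of $U_i$, some track index $j$ and some index $e$ of item $i$ are active. Their colors differ, so 3 does not divide $e-\eta(j)$. Replacing $j$ or $e$ by another active index changes $e-\eta(j)$ by one. Hence $\lfloor(e-\eta(j))/3\rfloor$ depends only on the point. It is locally constant, since the intervals are closed and so indices active close enough to a point are active at it. It is thus constant on $U_i$, and
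\begin{equation}\label{eq-lock}
e-\eta(j)\text{ varies by at most one over }U_i.
\end{equation}

Let $j'$ and $j''$ be track indices active at the left and right ends of $U_i$. Then $j''\ge j'-1$, and (\ref{eq-lock}) gives $\eta(j'')-\eta(j')\ge Ka_i-1$. So $j''-j'\ge Ka_i-1$. Let $P_i$ be the set of steps $(j,j+1)$ with $j'+2\le j<j''-2$. It has at least $Ka_i-5$ elements, and both track intervals of each such step lie in $U_i$.

The set $P_i$ has no three consecutive falling steps. Across three such steps $\eta$ would drop by three, while an active index of the item drops by at most one, contradicting (\ref{eq-lock}). So $P_i$ consists of steps of one rising leg, with at most two falling steps at either end. Put item $i$ in the bin of that leg. It uses at least $Ka_i-9$ steps of the leg.

No step $(j,j+1)$ belongs to the sets of two items. Otherwise a point of $J(g_j)\cap J(g_{j+1})$ would lie in four intervals, two of which have the same color. The items in one bin therefore satisfy $K\sum a_i-9n\le KB+3n$. Since $K>12n$, this gives $\sum a_i\le B$.\qed

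\section{Proof of Theorem \ref{th-size}}\label{a-size}

With single copies the two tests coincide, and each component of the trade graph is a cycle. We write a cycle as a cyclic word. Each letter is an individual, named by his type, and the objects are the junctions between letters. A letter \emph{starts} at the price of the object he owns, on his left, and \emph{ends} at the price of the object he receives, on his right.

Prices are \emph{valid} if (\ref{eq-w}) holds: of any two letters of one type, one ends above the start of the other. Validity survives small perturbations. A letter \emph{rises} if it ends above its own start. Two rising letters always satisfy (\ref{eq-w}), and so do two letters priced in disjoint bands.

\subsection{Part i)}

Call a linear word \emph{good} if it has valid prices at which it \emph{falls}, that is, its last junction is cheaper than its first. The empty word is not good. A nonempty word is good exactly when its cyclic closure has valid prices. In one direction, raise the last price to the first, which cannot harm validity. In the other, lower the last price slightly. In particular, goodness is invariant under rotation. Also, if $UU'$ is good, then $U$ or $U'$ is good.

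\begin{lemma}\label{l-word}
Let $w=aG_1aG_2\cdots aG_s$, where $a$ occurs in none of the gaps $G_i$. If $s=1$, then $w$ is good. If $s\in\{2,3\}$, it is good if and only if some gap is good. If $s=4$, it is good if and only if $G_1G_3$ is good, or $G_2G_4$ is good, or an odd-numbered and an even-numbered gap are both good.
\end{lemma}

\begin{proof}
If $s=1$, let all other letters rise. Otherwise view $w$ cyclically, and let $\alpha_i$ and $\beta_i$ be the first and last prices of $G_i$. For the $i$th and $j$th occurrences of $a$, (\ref{eq-w}) reads
\begin{equation}\label{eq-gap}
\alpha_j>\beta_{i-1}\quad\text{or}\quad\alpha_i>\beta_{j-1}.
\end{equation}

\emph{Necessity.} Take valid prices. If $G_i$ does not fall, (\ref{eq-gap}) with $j=i+1$ gives $\alpha_{i+1}>\beta_{i-1}$. If no gap fell, we would have $\alpha_{i+1}>\alpha_{i-1}$ for all $i$, which is impossible. This settles $s\le3$. For $s=4$, either an odd and an even gap both fall, or, after rotation, neither $G_2$ nor $G_4$ does. In the second case
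\begin{equation}\label{eq-13}
\alpha_3>\beta_1\quad\text{and}\quad\alpha_1>\beta_3.
\end{equation}
If $G_1$ and $G_3$ are nonempty, raising $\beta_1$ to $\alpha_3$ and $\beta_3$ to $\alpha_1$ gives valid prices for the cyclic word $G_1G_3$. If one is empty, (\ref{eq-13}) says that the other falls. Either way $G_1G_3$ is good.

\emph{Sufficiency.} Different gaps share no junction, so we may rescale them into any bands we like. Gaps not otherwise specified get increasing prices. Only (\ref{eq-gap}) remains to be checked.

If $s\le3$, rotate so that $G_1$ is good, and let it fall. Put $G_2$ in a lower band and $G_3$, if present, in a higher one. The pair $\{1,2\}$ is settled by $\alpha_1>\beta_1$, the pair $\{2,3\}$ by $\alpha_3>\beta_1$, and the pair $\{1,3\}$ by $\alpha_1>\beta_2$.

If $s=4$, all six pairs are settled provided that
\[
\alpha_1>\max\{\beta_1,\beta_2,\beta_3\},\qquad \alpha_4>\max\{\beta_1,\beta_2\},\qquad(\alpha_3>\beta_1\ \text{or}\ \alpha_2>\beta_2).
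\]
If an odd and an even gap are good, rotate so that they are $G_1$ and $G_2$. Let both fall, and order the bands $G_4,G_1,G_2,G_3$ from the top. Otherwise, after rotation, $G_1G_3$ is good. Then $G_1$ and $G_3$ have jointly valid prices satisfying (\ref{eq-13}). To get them, perturb valid cyclic prices; if one gap is empty, put its junction between the two ends of the other. By (\ref{eq-13}) one of the two gaps falls, and after rotation it is $G_1$. Put $G_2$ in a lower band and $G_4$ in a higher one. In both cases the displayed inequalities hold.
\end{proof}

The lemma gives a recursive algorithm. For $s\in\{2,3\}$, test each gap. For $s=4$, rotate so that $m=|G_2G_4|\le M=|G_1G_3|$, and test $G_2G_4$, $G_2$ and $G_4$.
\begin{itemize}
\item If $G_2G_4$ is good, so is $w$.
\item If it is not, but $G_2$ or $G_4$ is, then $w$ is good exactly when $G_1$ or $G_3$ is.
\item Otherwise $w$ is good exactly when $G_1G_3$ is.
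\end{itemize}
The longer side is thus examined only once. By induction a word of length $n$ generates at most $n^2$ calls on nonempty words, since $1+2m^2+M^2\le1+(m+M)^2\le n^2$.\qed

\subsection{Part ii)}

In the word we build, each type has one \emph{lone} letter and at most three \emph{doubles}, which are pairs of adjacent letters.

\begin{lemma}\label{l-double}
At valid prices, let a double start at $u$ and end at $w$, and let the lone letter of its type start at $y$ and end at $z$. Then $u<w$, and $z>u$ or $w>y$.
\end{lemma}

\begin{proof}
Let $v$ be the middle price of the double. Its two letters give $w>u$ or $v>v$, so $w>u$. Suppose $z\le u$ and $w\le y$. Comparing the lone letter with each letter of the double gives $v>y$ and $z>v$. Then $z>v>y\ge w>u\ge z$, which is absurd.
\end{proof}

\paragraph{The construction.}
Satisfiability is NP-complete for formulas in which each clause has only positive or only negative literals (Gold, 1978). Take such a formula, and write the literals of each clause twice over. Create stages $1,\dots,n$: first one for each positive occurrence of a variable, then one for each variable, and last one for each negative occurrence. The stages of a clause are consecutive.

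For an occurrence $l$, let $v(l)$ be the stage of its variable. In a positive clause let $\sigma(l)=l+1$, except that the last stage maps to the first. In a negative clause let $\sigma(l)=l-1$, except that the first stage maps to the last.

Stage $j$ has two types, $a_j$ and $b_j$, and a string of doubles $Q_j$, defined as follows.
\begin{itemize}
\item For a positive occurrence $l$, set $Q_{\sigma(l)}=a_la_l$ and put $b_lb_l$ in $Q_{v(l)}$.
\item For a negative occurrence $l$, set $Q_{\sigma(l)}=b_lb_l$ and put $a_la_l$ in $Q_{v(l)}$.
\end{itemize}
In the string of a variable, the $b$-doubles come before the $a$-doubles. With $X_j=a_jQ_jb_j$ and $L_j=b_jb_ja_ja_j$, the instance is the cyclic word
\[
X_1\,L_2L_1\,X_2\,L_3L_2\,X_3\cdots L_nL_{n-1}\,X_n.
\]
Each type has at most seven members.

Write $y_j$ and $z_j$ for the first and last prices of $X_j$, and $\lambda_j$ and $\rho_j$ for those of $Q_j$. The lone $a_j$ runs from $y_j$ to $\lambda_j$, and the lone $b_j$ from $\rho_j$ to $z_j$. The word is cyclic, so we may normalize $y_1=z_n=0$.

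\paragraph{From valid prices to a satisfying assignment.}
We use Lemma \ref{l-double} throughout. It gives $\lambda_j\le\rho_j$. It also shows that the four doubles between $X_j$ and $X_{j+1}$ have end points $z_j=c_0<c_1<c_2<c_3<c_4=y_{j+1}$. Apply it to each of them:
\begin{align*}
b_j:&\quad z_j\le c_2,\text{ so }c_3>\rho_j; & a_j:&\quad\lambda_j\le c_3,\text{ so }c_4>y_j;\\
a_{j+1}:&\quad c_2\le y_{j+1},\text{ so }\lambda_{j+1}>c_1; & b_{j+1}:&\quad c_1\le\rho_{j+1},\text{ so }z_{j+1}>c_0.
\end{align*}
Thus $y_{j+1}>\max\{y_j,\rho_j\}$ and $z_j<\min\{z_{j+1},\lambda_{j+1}\}$. It follows that
\begin{equation}\label{eq-stair}
z_j\le0\le y_j\ \text{ for all }j,\qquad\rho_j<y_l\ \text{ and }\ z_j<\lambda_l\ \text{ for }j<l.
\end{equation}

For a variable $v$, let $\mu_v$ be the price in $Q_v$ after the $b$-doubles and before the $a$-doubles. Declare $v$ true if $\mu_v>0$. If $l$ is positive, (\ref{eq-stair}) shows that $b_lb_l$ starts above $z_l$ in $Q_{v(l)}$. It therefore ends above $\rho_l$, so $\rho_l<\mu_{v(l)}$. If $l$ is negative, $a_la_l$ ends below $y_l$ in $Q_{v(l)}$. It therefore starts below $\lambda_l$, so $\lambda_l>\mu_{v(l)}$.

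Suppose that a positive clause is false. Each of its stages $l$ has $\rho_{\sigma(l)}<0\le y_l$, so the double $Q_{\sigma(l)}$ gives $\lambda_l>\lambda_{\sigma(l)}$. This cannot hold all around the cycle $\sigma$. Suppose that a negative clause is false. Each of its stages has $\lambda_{\sigma(l)}>0\ge z_l$, so $\rho_{\sigma(l)}>\rho_l$, which is again impossible. The formula is satisfied.

\paragraph{From a satisfying assignment to valid prices.}
Choose in each clause a true occurrence, its \emph{witness}. Since the literals were written twice, we can avoid the first stage of a positive clause and the last stage of a negative one. For any other occurrence, let $d\ge1$ be the least number of applications of $\sigma$ that lead to it from the witness. Define integers $m_j$ by
\begin{center}
\begin{tabular}{lll}
\toprule
Stage $j$&\multicolumn{2}{l}{Value of $m_j$}\\ \midrule
positive occurrence&$j$ if a witness&$-(n+1)-d$ otherwise\\
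variable&$n+1$ if true&$-(n+1)$ if false\\
negative occurrence&$j-n-1$ if a witness&$n+1+d$ otherwise\\ \bottomrule
\end{tabular}
\end{center}
Starting from $y_1=z_n=0$, set
\[
y_{j+1}=\max\{y_j,m_j\}+1/n,\qquad z_{j-1}=\min\{z_j,m_j\}-1/n.
\]
Then $y_l<l$ for a positive occurrence $l$, and $z_l>l-n-1$ for a negative one. Give the junctions of $Q_j$ increasing prices very close to $m_j$. Give the seven inner junctions of $L_{j+1}L_j$ increasing prices, the first three just above $z_j$ and the other four just below $y_{j+1}$.

All letters of doubles rise. It remains to check that each of them starts below the end, or ends above the start, of the lone letter of its type.
\begin{itemize}
\item In $L_{j+1}L_j$, the first four letters start below $\lambda_{j+1}$ and $z_{j+1}$. The last four end above $y_j$ and $\rho_j$.
\item Let $l$ be positive. Then $m_{v(l)}>m_l$, which settles $b_lb_l$ in $Q_{v(l)}$. If $\sigma(l)$ is not the witness, then $m_{\sigma(l)}<m_l$. If it is, then $m_{\sigma(l)}=l+1>y_l$. Either inequality settles $Q_{\sigma(l)}=a_la_l$.
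\item Let $l$ be negative. Then $m_{v(l)}<m_l$, which settles $a_la_l$ in $Q_{v(l)}$. If $\sigma(l)$ is not the witness, then $m_{\sigma(l)}>m_l$. If it is, then $m_{\sigma(l)}=l-n-2<z_l$. Either inequality settles $Q_{\sigma(l)}=b_lb_l$.
\end{itemize}
The prices are valid.\qed

\subsection{Part iii)}

Satisfiability is NP-complete when each clause has two or three literals and each variable occurs at most three times (Tovey, 1984). Create an object $h_o$ for each occurrence $o$ of a literal, and let $o^+$ be the cyclically next occurrence in its clause.

For each pair $o,o'$ of occurrences of opposite literals, create a type with two members. One owns $h_o$ and receives $h_{(o')^+}$. The other owns $h_{o'}$ and receives $h_{o^+}$. So far each object has at most two owners and two recipients. Add individuals, each alone in his type, until it has exactly two of each. Condition \ref{c-w} asks that every opposite pair satisfy
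\[
p(h_{o^+})>p(h_o)\quad\text{or}\quad p(h_{(o')^+})>p(h_{o'}).
\]

At any such prices, each clause has an occurrence with $p(h_{o^+})\le p(h_o)$. No two of these are opposite, so they can all be made true. Conversely, given a satisfying assignment, pick one true occurrence in each clause. Choose prices with $p(h_{o^+})>p(h_o)$ at all other occurrences. No two picked occurrences are opposite, so the condition holds.

Finally, the opposite pairs form a forest, because each variable occurs at most three times. So do the two-element sets $H_t$, which are their images under $o\mapsto h_{o^+}$. Under (\ref{eq-w}), the relation $\bigcup_tR_t^p$ directs each edge of this forest in at most one way, so it is acyclic. The two tests therefore agree on these instances.\qed

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Bodlaender, H.~L., de Fluiter, B., 1996. On intervalizing $k$-colored graphs for DNA physical mapping. \emph{Discrete Applied Mathematics} 71, 55--77.
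\item Casares, A., Pilipczuk, M., Pilipczuk, M., Souza, U.~S., Thejaswini, K.~S., 2023. Simple and tight complexity lower bounds for solving Rabin games. arXiv:2310.20433.
\item Echenique, F., Lee, S., Shum, M., Yenmez, M.~B., 2013. The revealed preference theory of stable and extremal stable matchings. \emph{Econometrica} 81, 153--171.
\item Garey, M.~R., Johnson, D.~S., 1979. \emph{Computers and Intractability}. W.~H. Freeman.
\item Gold, E.~M., 1978. Complexity of automaton identification from given data. \emph{Information and Control} 37, 302--320.
\item Kalyanaraman, S., Umans, C., 2008. The complexity of rationalizing matchings. \emph{Proceedings of ISAAC 2008}, 171--182.
\item Kaplan, H., Shamir, R., 1999. Bounded degree interval sandwich problems. \emph{Algorithmica} 24, 96--104.
\item Rose, H., 1958. Consistency of preference: the two-commodity case. \emph{Review of Economic Studies} 25, 124--125.
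\item Salman, U., Lombardi, M., Ciardiello, F., Saulle, R., 2025. Revealed preference analysis of Shapley--Scarf housing markets. arXiv:2512.23352.
\item Saxe, J.~B., 1980. Dynamic-programming algorithms for recognizing small-bandwidth graphs in polynomial time. \emph{SIAM Journal on Algebraic and Discrete Methods} 1, 363--369.
\item Shapley, L., Scarf, H., 1974. On cores and indivisibility. \emph{Journal of Mathematical Economics} 1, 23--37.
\item Tai, A., 2022. Revealed preferences of one-sided matching. arXiv:2210.14388.
\item Tovey, C.~A., 1984. A simplified NP-complete satisfiability problem. \emph{Discrete Applied Mathematics} 8, 85--89.
\end{list}

\end{document}
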